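\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\mathrm{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal metrics in Aeppli classes]{Maximal metrics in Aeppli classes \\ and the complex Abreu equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Hermitian metric on a compact K\"ahler surface is Aeppli equivalent to exactly one conformally K\"ahler metric with prescribed volume form, up to a constant factor, and that this metric maximizes the factor. The underlying equation has order four. Our estimates also solve the complex Abreu equation on compact K\"ahler manifolds of all dimensions. Finally, the logarithmic volume functional always attains its maximum in an Aeppli class on a K\"ahler surface, and this fails in every higher dimension.
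\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n\geq 2$, and let $\mu$ be a smooth positive volume form with $\int_M\mu=1$. By Yau's theorem \cite{Ya}, a K\"ahler class on $M$ contains exactly one K\"ahler metric whose volume form is a constant multiple of $\mu$. For a Hermitian metric $\omega$, Cherrier \cite{Ch} and Tosatti-Weinkove \cite{TW1} solved
\begin{equation}\label{cy}
\ti\omega^n=e^b\mu,\qquad b\in\mathbb R,
\end{equation}
with $\ti\omega=\omega+\ddbar u>0$.

Outside K\"ahler geometry it is natural to allow the much larger set
$$\mathcal H_\omega=\{\omega+\de\ov\gamma+\db\gamma>0 \ | \ \gamma \textrm{ a smooth $(1,0)$-form}\}.$$
We call it the Aeppli class of $\omega$, and we do not assume that $\de\db\omega=0$. In \cite{TW2}, Tosatti-Weinkove solved \eqref{cy} after adding a linear gradient term to $\omega+\ddbar u$. They observed that their solution lies in $\mathcal H_\omega$ when the gradient term comes from a holomorphic $1$-form. The proof of the Gauduchon conjecture \cite{STW} uses a similar ansatz in bidegree $(n-1,n-1)$. In these results the solution is unique only once an ansatz has been chosen. This raises the question of whether $\mathcal H_\omega$ contains a preferred solution of \eqref{cy}, and of how large $b$ can be.

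One way to select a metric is to maximize volume, as in \cite{DP, GRST}. This idea has recently led to proofs of the Fino-Vezzoni conjecture by Chen-Zheng \cite{CZ1} and Conti-Marigliano \cite{CM}, and of the Streets-Tian conjecture by Chen-Zheng \cite{CZ2}. In those three papers $\omega$ is pluriclosed, so a smooth maximizer must be K\"ahler. Its existence is not known in advance, and the arguments work with maximizing sequences and measurable maximizers. If $\de\db\omega\neq0$ then $\mathcal H_\omega$ contains no K\"ahler metric, and we know of no earlier result giving a smooth maximizer for general $\omega$.

Our first result answers the question above for K\"ahler surfaces.

\begin{theorem}\label{main}
Let $M$ be a compact complex surface which admits a K\"ahler metric, and let $\omega$ be any Hermitian metric on $M$. There is a unique pair $(\ti\omega,b)\in\mathcal H_\omega\times\mathbb R$ such that
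$$\ti\omega^2=e^b\mu\quad\textrm{and}\quad \ti\omega\textrm{ is conformal to a K\"ahler metric}.$$
Every other $\omega'\in\mathcal H_\omega$ satisfies $\min_M(\omega'^2/\mu)<e^b$. Moreover
\begin{equation}\label{value}
e^{b/2}=\min_\chi\frac{\int_M\omega\wedge\chi}{\int_M(\chi^2/\mu)^{1/2}\mu},
\end{equation}
where $\chi$ runs over all K\"ahler metrics on $M$.
\end{theorem}

In particular $\ti\omega$ is the only solution of \eqref{cy} in $\mathcal H_\omega$ with the largest possible $b$. The hypothesis on $M$ is clearly necessary.

Write $\ti\omega=e^{b/2}(\mu/\chi^2)^{1/2}\chi$ with $\chi$ K\"ahler. Then $\de\db\ti\omega=\de\db\omega$ is a fourth order equation for the potential of $\chi$, and the class of $\chi$ is also unknown. This equation is a complex counterpart of the equations of affine mean curvature type studied by Trudinger-Wang \cite{TrW}, see also \cite{CW}. Another member of that family is Abreu's equation \cite{Ab, Do}, and we solve its complex version in all dimensions.

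\begin{theorem}\label{abreu}
Let $(M,\alpha)$ be a compact K\"ahler manifold, and let $f\in C^\infty(M)$ satisfy $\int_Mf\mu=0$. There is a unique K\"ahler metric $\chi\in[\alpha]$ with
\begin{equation}\label{abreueq}
n\,\ddbar\left(\frac{\mu}{\chi^n}\,\chi^{n-1}\right)=f\mu.
\end{equation}
\end{theorem}

If $\mu$ is Euclidean in a holomorphic chart, then \eqref{abreueq} reads $\de_i\de_{\ov j}\chi^{i\ov j}=f$ there. The case $f=0$ is Yau's theorem, which we use. For data on $\mathbb C^n/\mathbb Z^{2n}$ depending only on $\re\, z$, we recover the solution of the periodic real Abreu equation by Feng-Sz\'ekelyhidi \cite{FS}.

On surfaces, \eqref{abreueq} governs the maximizers of the functional used in \cite{CZ1,CZ2},
$$E(\omega')=\int_M\log\frac{\omega'^n}{\mu}\,\mu.$$
For this functional we can say exactly in which dimensions a smooth maximizer always exists.

\begin{theorem}\label{dich}
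Let $M$ be a compact K\"ahler manifold of dimension $n$.
\begin{enumerate}
\item[(i)] If $n=2$, then for every Hermitian metric $\omega$ the functional $E$ has a unique maximizer in $\mathcal H_\omega$. It is conformally K\"ahler.
\item[(ii)] If $n\geq3$, then there is a Hermitian metric $\omega$ such that $E$ is bounded above on $\mathcal H_\omega$ and has no maximizer there.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n\geq3$ the analogue of Theorem \ref{main} asks for a conformally balanced solution of \eqref{cy} in $\mathcal H_\omega$, on a manifold which admits a balanced metric. We do not settle this. Theorem \ref{dich}(ii) concerns a different functional, although it shows that degeneration can occur.
\end{remark}

We now outline the proofs. The real theory usually rests on the Harnack inequality of Caffarelli-Guti\'errez \cite{CG}, which is not available to us. The closest complex result is the estimate of Chen-Cheng \cite{CC} for constant scalar curvature K\"ahler metrics; see \cite{WZ} for related integral estimates in the real case. Two things prevent us from simply repeating their argument.

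The first is that \cite{CC} starts from a bound on the entropy of $\chi^n$, while here we have none. In Section \ref{zero} we derive one from a Hardy inequality for the unknown metric. Its weight comes from an auxiliary Monge-Amp\`ere equation, in the spirit of \cite{CC,GPT}. This leads to two-sided bounds for $\chi^n/\mu$ which do not degenerate near the boundary of the K\"ahler cone.

The second is that our equation for $\log(\chi^n/\mu)$ contains a quadratic gradient term, so the gradient estimate of \cite{CC} does not carry over as it stands. In Section \ref{second} we replace it by a maximum principle argument for \eqref{abreueq}, and by an $L^{4+\ve}$ estimate for the equation of Theorem \ref{main}. The Aleksandrov-Bakelman-Pucci (ABP) estimate then turns integral bounds on $\chi$ into a pointwise bound. In Section \ref{proofs} we run a continuity method in which the K\"ahler class may move, and we construct the example in Theorem \ref{dich}(ii).

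\section{Zero order estimate}\label{zero}

Fix a K\"ahler metric $\alpha$ on $M$. We treat two cases together:
$$\textrm{(A)}\quad a=1,\ n\geq2,\qquad\qquad\textrm{(B)}\quad a=\tfrac12,\ n=2.$$
For a K\"ahler metric $\chi$ put
$$F=\log\frac{\chi^n}{\mu},\qquad w=e^{-aF},\qquad V=\int_M\chi^n.$$
We write $\Delta u=\chi^{i\ov j}u_{i\ov j}$ and $|\nabla u|^2=\chi^{i\ov j}u_iu_{\ov j}$. Integrals of functions with no measure indicated are taken over $M$ against $\chi^n$. The equation $n\ddbar(w\chi^{n-1})=f\mu$ is the same as
\begin{equation}\label{pde}
\Delta w=fe^{-F},
\end{equation}
or equivalently
\begin{equation}\label{pdeF}
\Delta F=a|\nabla F|^2-a^{-1}fe^{(a-1)F}.
\end{equation}

\begin{theorem}\label{0th}
Let $\chi$ solve \eqref{pde} in case (A) or (B). Suppose that $\sup_M|f|\leq A$ and
\begin{equation}\label{hyp}
\int_M\chi\wedge\alpha^{n-1}\leq A,\quad \int_Mw\chi^{n-1}\wedge\alpha\leq A,\quad \mu(\{F\geq-A\})\geq A^{-1}.
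\end{equation}
Then $\sup_M|F|\leq C$, where $C$ depends only on $A$, $\mu$ and $(M,\alpha)$.
\end{theorem}

\begin{proof}
Let $\vartheta$ be the $\alpha$-harmonic form in $[\chi]$, and write $\chi=\vartheta+\ddbar\varphi$ with $\sup_M\varphi=0$. By \eqref{hyp}, $\vartheta$ is bounded in every $C^k$ and $C^{-1}\leq V\leq C$. We need two known results about smooth functions $\psi$ with $\vartheta+\ddbar\psi>0$ and $\sup_M\psi=0$.

First, since $\vartheta\leq C\alpha$, Tian's estimate \cite{Ti} gives a uniform $\delta_0>0$ with
\begin{equation}\label{tian}
\int_Me^{-\delta_0\psi}\mu\leq C.
\end{equation}
Second, let $\varphi_\vartheta$ be the upper envelope of all nonpositive $\vartheta$-plurisubharmonic functions, and write $(\vartheta+\ddbar\psi)^n=h\mu$. Then
\begin{equation}\label{kol}
\int_Mh(\log^+h)^{n+1}\mu\leq K\quad\Longrightarrow\quad\sup_M|\psi-\varphi_\vartheta|\leq C_K,
\end{equation}
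where $C_K$ depends only on $K$ and on the allowed data. This is Ko\l odziej's estimate \cite{Ko}, in the form which is uniform over bounded sets of K\"ahler classes \cite{GPTW,GPSS}.

\medskip
\noindent{\it Step 1. A Hardy inequality.}
We have $\mu(\{F\geq t\})\leq Ve^{-t}$ and, by \eqref{tian}, $\mu(\{\varphi\leq-t\})\leq Ce^{-\delta_0t}$. So there is a uniform $t\geq A+1$ such that the open set
$$B=\{|F|<t,\ \varphi>-t\}$$
has $\mu(B)\geq(2A)^{-1}$. Choose a smooth function $0\leq\zeta\leq1$ supported in $B$ with $m:=V^{-1}\int\zeta\geq C^{-1}$. By Yau's theorem we can solve
$$(\vartheta+\ddbar\psi)^n=\left(1+\frac{m-\zeta}{2}\right)\chi^n,\qquad\sup_M\psi=0.$$
Let $v=\varphi-\psi+t+1$. The arithmetic-geometric mean inequality gives a uniform $\delta>0$ such that
\begin{equation}\label{super}
-\Delta v\geq n\left((1+m/2)^{1/n}-1\right)\geq\delta\quad\textrm{on }M\setminus B.
\end{equation}
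Hence $v$ takes its minimum in $B$, where $v\geq1$. Therefore $1\leq v\leq t+1-\psi$ on $M$. If $\eta$ is Lipschitz and vanishes on $B$, then
\begin{equation}\label{hardy}
\delta\int\frac{\eta^2}{v}\leq-\int\frac{\eta^2}{v}\Delta v
\leq\int\left(\frac{2|\eta||\nabla\eta||\nabla v|}{v}-\frac{\eta^2|\nabla v|^2}{v^2}\right)\leq\int|\nabla\eta|^2.
\end{equation}

\medskip
\noindent{\it Step 2. The upper bound for $F$.}
Let $u=(F-t)_+$ and $I_p=\int(1+u)^p$. We claim that $I_p\leq C_pI_{p-1}$ for every integer $p\geq1$.

The function $g=\min(F_+,1)(1+u)^{p-1}$ is a nondecreasing function of $F$, so $\int g\Delta F\leq0$. It vanishes where $F\leq0$. Thus \eqref{pdeF} gives
$$\int g|\nabla F|^2\leq C\int g\leq CI_{p-1}.$$
Taking $\eta=u^{(p+1)/2}$ in \eqref{hardy}, we obtain
\begin{equation}\label{ent1}
\int\frac{u^{p+1}}{v}\leq C_pI_{p-1}.
\end{equation}
Where $F\leq\delta_0v/2$ we have $v^pe^F\leq C_pe^{-\delta_0\psi}$, and elsewhere $v\leq C(1+u)$. So by \eqref{tian},
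\begin{equation}\label{ent2}
\int v^p\leq C_pI_p.
\end{equation}
For $\ve>0$ we have $u^p\leq\ve v^p+\ve^{-1/p}u^{p+1}/v$, as one sees by comparing $u$ with $\ve^{1/p}v$. Together with \eqref{ent1} and \eqref{ent2} this gives
$$I_p\leq C_p\left(V+\ve I_p+\ve^{-1/p}I_{p-1}\right).$$
Since $V\leq I_{p-1}$, the claim follows by taking $\ve$ small.

As $I_0=V$, we get $I_{n+1}\leq C$. So \eqref{kol} applies to both $\varphi$ and $\psi$, and
\begin{equation}\label{phibound}
|\varphi-\varphi_\vartheta|\leq C,\qquad v\leq C.
\end{equation}
By \eqref{pdeF} and \eqref{super}, $\Delta(F-Kv)>0$ on $\{F\geq t\}$ for a large uniform $K$. Hence $F<t$ at a maximum of $F-Kv$, and $F\leq C$ on $M$.

\medskip
\noindent{\it Step 3. The lower bound for $F$.}
Let $y=e^{-(1-1/n)F}$ and $N=\|y\|_{L^{2n}(\mu)}$. Solve
$$(\vartheta+\ddbar\psi_1)^n=\kappa^n\left(1+\frac yN\right)^n\mu,\qquad\sup_M\psi_1=0,$$
where the constant $\kappa>0$ makes the total volume equal to $V$. Then $C^{-1}\leq\kappa\leq C$, and the density on the right is bounded in $L^2(\mu)$. By \eqref{kol} and \eqref{phibound} we have $|\psi_1-\varphi|\leq C$. Moreover
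$$\Delta(\psi_1-\varphi)\geq n\kappa\left(1+\frac yN\right)e^{-F/n}-n,\qquad\Delta w\geq-Aye^{-F/n}.$$
At a maximum of $w+\frac{AN}{n\kappa}(\psi_1-\varphi)$ these inequalities force $\kappa e^{-F/n}\leq1$. Hence
\begin{equation}\label{supw}
W:=\sup_Mw\leq C(1+N).
\end{equation}
In case (A) we have $N\leq W^{1-1/n}$, so $W\leq C$ and we are done.

Case (B) is borderline, because $y=w$. Here we first bound $\ell=\log w$ in $L^1(\mu)$. Multiplying \eqref{pde} by $\ell$ gives
$$\int w|\nabla\ell|^2=-\int_Mf\ell\,\mu\leq A\|\ell\|_{L^1(\mu)}.$$
We have $\mu=w^2\chi^2$ and $|\de\ell|_\alpha^2\leq(\tr\alpha\chi)|\nabla\ell|^2$. So the second bound in \eqref{hyp} gives
$$\int_M|\de\ell|_\alpha\,\mu\leq\left(\int w|\nabla\ell|^2\right)^{1/2}\left(\int_Mw\,(\tr\alpha\chi)\,\mu\right)^{1/2}\leq C\|\ell\|_{L^1(\mu)}^{1/2}.$$
Since $|\ell|\leq C$ on $B$ and $\mu(B)\geq(2A)^{-1}$, the Poincar\'e inequality of $(M,\alpha)$ yields $\|\ell\|_{L^1(\mu)}\leq C+C\|\ell\|_{L^1(\mu)}^{1/2}$. Therefore $\|\ell\|_{L^1(\mu)}\leq C$.

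If $W$ is large, \eqref{supw} gives $\int_Mw^4\mu\geq C^{-1}W^4$. Then $\mu(\{w\geq cW\})\geq c$ for a uniform $c>0$. Thus $c\log(cW)\leq\|\ell\|_{L^1(\mu)}\leq C$, which bounds $W$.
\end{proof}

\section{Second order estimate}\label{second}

In this section $\chi$ lies in the class of the background metric $\alpha$.

\begin{theorem}\label{2nd}
Let $\chi=\alpha+\ddbar\varphi$ solve \eqref{pde} in case (A) or (B), with $\sup_M\varphi=0$. Then
$$C^{-1}\alpha\leq\chi\leq C\alpha,\qquad|\nabla F|\leq C,$$
where $C$ depends only on $\sup_M|F|$, $\|f\|_{C^1}$, $\mu$ and $(M,\alpha)$. It is uniform when $\alpha$ varies in a $C^\infty$-compact set of K\"ahler metrics.
\end{theorem}

By Yau's estimate, $|\varphi|\leq C$. Using the covariant derivatives and norms of $\chi$, set
$$\sigma=\tr\alpha\chi,\quad\tau=\tr\chi\alpha,\quad S=|\nabla w|^2,\quad P^2=\sum_{i,j}|w_{ij}|^2,\quad H^2=\sum_{i,j}|w_{i\ov j}|^2,$$
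where indices refer to a $\chi$-unitary frame. Since $F$ is bounded, we have $C^{-1}\leq w\leq C$ and
$$C^{-1}\leq\sigma\leq C\tau^{n-1},\qquad C^{-1}\leq\tau\leq C\sigma^{n-1}.$$
By \eqref{pde}, $|\Delta w|\leq C$ and $|\nabla\Delta w|^2\leq C(\tau+S)$. The Ricci form of $\chi$ differs from $-\ddbar F=a^{-1}\ddbar\log w$ by a fixed form. So the Aubin-Yau inequality and the Bochner formula read
\begin{equation}\label{ay}
\Delta\log\sigma\geq\frac{\Delta_\alpha F}{\sigma}-C_0\tau,
\end{equation}
\begin{equation}\label{boch}
\Delta S\geq P^2+H^2+\frac{w_{i\ov j}w_{\ov i}w_j}{aw}-\frac{S^2}{aw^2}-C\tau(1+S).
\end{equation}

The first lemma adapts the integral estimate of Chen-Cheng \cite{CC}.

\begin{lemma}\label{lp}
For every $p\geq1$ we have $\int(\sigma^p+\tau^p)\leq C_p$.
\end{lemma}

\begin{proof}
Let $U=\log\sigma+\frac12(C_0+1-\varphi)^2+Kw^2$, with $K\geq1$ to be chosen. In this proof $C$ is independent of $K$ and $p$. By \eqref{ay} and $\Delta\varphi=n-\tau$,
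$$\Delta U\geq\frac{\Delta_\alpha F}{\sigma}+\tau+|\nabla\varphi|^2+2KS-CK.$$
Write $\mu=e^{h_0}\alpha^n$. Integration by parts with respect to $\alpha$ gives
$$\int e^{pU}\frac{\Delta_\alpha F}{\sigma}=-\int\frac{e^{pU}}{\sigma}\re\langle\de F,\de R\rangle_\alpha,$$
where
$$R=(p-1)U+\tfrac12(C_0+1-\varphi)^2+Kw^2+F+h_0.$$
The term $Kw^2$ makes a nonnegative contribution, because $w$ is a decreasing function of $F$. For the other terms we use $|\langle\xi,\xi'\rangle_\alpha|\leq\sigma|\xi|_\chi|\xi'|_\chi$ and $|\nabla F|^2\leq CS$. This gives
$$\int e^{pU}\frac{\Delta_\alpha F}{\sigma}\geq-\int e^{pU}\left(p|\nabla U|^2+|\nabla\varphi|^2+\frac\tau2+CpS\right).$$
Hence
$$0=\int e^{pU}\left(\Delta U+p|\nabla U|^2\right)\geq\int e^{pU}\left(\frac\tau2+(2K-Cp)S-CK\right).$$
Choose $2K\geq Cp$. Then $|U-\log\sigma|\leq C_p$, and so $\int\sigma^{p+1/(n-1)}\leq C_p\int\sigma^p$. H\"older's inequality now bounds $\int\sigma^p$. The bound for $\tau$ follows from $\tau\leq C\sigma^{n-1}$.
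\end{proof}

Put
$$\Lambda_0=\sup_M\tau,\qquad\Lambda=\Lambda_0+\sup_MS.$$
From \eqref{boch} we get
\begin{equation}\label{crude}
\Delta S\geq\tfrac12H^2-C\Lambda^2.
\end{equation}

\begin{lemma}\label{abp}
If $Q\in C^\infty(M)$ satisfies $\Delta Q\geq-K\Lambda$, then
$$\mu\left(\{Q\geq\sup\nolimits_MQ-\tfrac14\}\right)\geq c\,(\Lambda\Lambda_0)^{-n},$$
where $c>0$ depends only on $K$ and the data of Theorem \ref{2nd}.
\end{lemma}

\begin{proof}
Take a coordinate unit ball centered at a maximum point of $Q$, in which $\alpha$ is uniformly equivalent to the Euclidean metric. Let $r=(\Lambda_0/\Lambda)^{1/2}\leq1$ and
$$G(y)=\sup\nolimits_MQ-Q(ry)+\tfrac12|y|^2,\qquad|y|\leq1.$$
Then $G(0)=0$, and $G\geq\frac12$ on the boundary. Let $\Gamma$ be the set of points at which $|DG|<\frac14$ and the graph of $G$ lies above its tangent plane. The ABP estimate, in the form used in \cite{Sz,TW2}, says that $\int_\Gamma\det D^2G\,dy\geq c_n>0$.

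On $\Gamma$ we have $G\leq\frac14$, and hence $Q(ry)\geq\sup_MQ-\frac14$. Also $D^2G\geq0$ there. Since $\det(\chi_{i\ov j})$ is bounded,
$$\det D^2G\leq C(\det G_{i\ov j})^2\leq C(\chi^{i\ov j}G_{i\ov j})^{2n}\leq C(r^2\Lambda+\Lambda_0)^{2n}\leq C\Lambda_0^{2n}$$
on $\Gamma$. So $r\Gamma$ has Lebesgue measure at least $cr^{2n}\Lambda_0^{-2n}=c(\Lambda\Lambda_0)^{-n}$.
\end{proof}

\begin{lemma}\label{grad}
There are uniform constants $C$ and $k$ with $\Lambda\leq C\Lambda_0^k$.
\end{lemma}

\begin{proof}
{\it Case (A).} We compute at a maximum point of $\Phi=w^{-3/2}S$, where we may assume $S\geq1$. Choose the frame so that $w_1=\sqrt S$ and $w_j=0$ for $j>1$. Put $D=S/w$ and write $w_{1\ov1}=xD$. At this point $\nabla S=\frac32D\nabla w$. Since $S_1=\sqrt S(w_{11}+w_{1\ov1})$, we find $w_{11}=(\frac32-x)D$. In addition,
$$H^2\geq w_{1\ov1}^2+\frac{(\Delta w-w_{1\ov1})^2}{n-1}\geq\left(1+\frac1n\right)x^2D^2-(\Delta w)^2.$$
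By \eqref{boch} with $a=1$,
\[\begin{split}
0\geq S\Delta\log\Phi&=\Delta S-\tfrac94D^2+\tfrac32D^2-\tfrac32D\Delta w\\
&\geq\left((\tfrac32-x)^2+(1+\tfrac1n)x^2+x-\tfrac74\right)D^2-C\tau S\\
&=\left(2(x-\tfrac12)^2+\tfrac1nx^2\right)D^2-C\tau S\geq\frac{D^2}{4n+2}-C\tau S.
\end{split}\]
Thus $S\leq C\tau$ at this point, and $\Lambda\leq C\Lambda_0$.

\medskip
\noindent{\it Case (B).} We first show that
\begin{equation}\label{l4}
\int S^{2+\ve}\leq C
\end{equation}
for a uniform $\ve>0$. Let $\Phi=1+w^{-3}S$, which is comparable to $1+S$, and again let $D=S/w$. We have $|\nabla S|\leq(P+H)\sqrt S$. So \eqref{boch} with $a=\frac12$ gives
\[\begin{split}
w^3\Delta\Phi&=\Delta S-\frac6w\re\langle\nabla S,\nabla w\rangle+12D^2-3D\Delta w\\
&\geq(P-3D)^2+D^2-8HD-C\tau(1+S).
\end{split}\]
Hence $\Delta\Phi\geq C^{-1}(P^2+S^2)-C(H^2+\tau^2)$. For $0<\ve\leq1$ define
$$X=\int\Phi^\ve(P^2+S^2),\qquad Y=\int\Phi^\ve H^2,\qquad Z=\int\Phi^\ve(\tau^2+S).$$
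Since $\int\Phi^\ve\Delta\Phi\leq0$, we have $X\leq C(Y+Z)$.

To estimate $Y$ we use the identity $\sum_iw_{i\ov j\ov i}=(\Delta w)_{\ov j}$, which involves no curvature because $\chi$ is K\"ahler. Together with $|\nabla\Phi|\leq C(P+H+S)\sqrt S$, it gives
$$Y=-\int\Phi^\ve(\Delta w)_{\ov j}w_j-\ve\int\Phi^{\ve-1}\Phi_{\ov i}w_{i\ov j}w_j\leq CZ+C\ve(X+Y).$$
These constants do not depend on $\ve$. So for a small uniform $\ve$ we get $X\leq CZ$. By Young's inequality, $\int S^{2+\ve}\leq C+C\int\tau^{2+\ve}$, and \eqref{l4} follows from Lemma \ref{lp}.

If $\sup_MS\leq\Lambda_0$ there is nothing more to prove. Otherwise $\sup_MS\geq\Lambda/2$. By \eqref{crude}, Lemma \ref{abp} applies to $Q=S/\Lambda$. It shows that $S\geq\Lambda/4$ on a set of measure at least $c(\Lambda\Lambda_0)^{-2}$. Now \eqref{l4} gives $\Lambda^\ve\leq C\Lambda_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2nd}]
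We have $|\Delta_\alpha F|\leq C\sigma(H+S)$. By \eqref{ay} and \eqref{crude}, the function $Q=\log\sigma+S/\Lambda$ satisfies
$$\Delta Q\geq\frac{H^2}{2\Lambda}-CH-C\Lambda\geq-C\Lambda.$$
Let $\Sigma=\sup_M\sigma$. Lemma \ref{abp} shows that $\sigma\geq e^{-5/4}\Sigma$ on a set of measure at least $c(\Lambda\Lambda_0)^{-n}$. By Lemma \ref{grad} and $\Lambda_0\leq C\Sigma^{n-1}$, this measure is at least $c\,\Sigma^{-k'}$ for a uniform $k'>0$. Lemma \ref{lp} with $p=k'+1$ then gives $\Sigma\leq C$. It follows that $\Lambda_0$ and $\Lambda$ are bounded as well.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Higher order estimates}\label{higher}
In the setting of Theorem \ref{2nd}, $\varphi$ solves a complex Monge-Amp\`ere equation whose right hand side is uniformly positive and Lipschitz, and $\Delta_\alpha\varphi$ is bounded. The Evans-Krylov estimate for H\"older data \cite{Wa,TWWY} therefore bounds $\varphi$ in $C^{2,\delta}$ for some $\delta>0$. Schauder estimates for \eqref{pde} bound $w$, and hence $F$, in $C^{2,\delta}$. The Monge-Amp\`ere equation then bounds $\varphi$ in $C^{4,\delta}$. Alternating between the two equations, we bound all derivatives of $\chi$ in terms of those of the data.

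\subsection{Existence of solutions}
Define
$$\Psi(\chi)=\lambda w\chi^{n-1},$$
where $\lambda=1$ in case (A), and $\lambda=\left(\int_Me^{F/2}\mu\right)^{-1}$ in case (B). For a real $(1,1)$-form $\beta$, differentiating in the direction $\beta$ gives in case (A)
\begin{equation}\label{monA}
\int_M\beta\wedge D\Psi_\chi(\beta)=-\frac1n\int_M|\beta|_\chi^2\,\mu,
\end{equation}
and in case (B)
\begin{equation}\label{monB}
\begin{split}
\int_M\beta\wedge D\Psi_\chi(\beta)={}&-\frac\lambda2\int_M\left(|\beta|_\chi^2-\tfrac12(\tr\chi\beta)^2\right)e^{F/2}\mu\\
&-\frac{\lambda^2}{4}\left(\int_M(\tr\chi\beta)\,e^{F/2}\mu\right)^2.
\end{split}
\end{equation}
Both expressions are negative if $\beta$ is closed and nonzero. Indeed, if \eqref{monB} vanishes then $\beta=h\chi$ for a function $h$. Closedness makes $h$ constant, and the last term forces $h=0$.

Given a smooth real $(n-1,n-1)$-form $\Omega$, we look for a K\"ahler metric $\chi$ with $\chi-\alpha\in\mathcal Z$ and
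\begin{equation}\label{weak}
\int_M(\Psi(\chi)-\Omega)\wedge\beta=0\quad\textrm{for all }\beta\in\mathcal Z.
\end{equation}
We do this in three settings.
\begin{enumerate}
\item[(I)] Case (A), with $\mathcal Z=\{\ddbar\psi\ |\ \psi\in C^\infty(M,\mathbb R)\}$. Here $\Omega=u\alpha^{n-1}$, where $u$ solves the Poisson equation $n\ddbar u\wedge\alpha^{n-1}=f\mu$.
\item[(II)] Case (A) with $n=2$. Here $\mathcal Z$ is the space of all closed real $(1,1)$-forms, and $\Omega=\omega$.
\item[(III)] Case (B), with $\mathcal Z$ and $\Omega$ as in (II).
\end{enumerate}
In (I), condition \eqref{weak} is the equation \eqref{abreueq}. In (II) and (III) it says that $\Psi(\chi)-\omega$ is $\de\db$-closed and pairs to zero with every Bott-Chern class. By the duality between Aeppli and Bott-Chern cohomology \cite{Sc}, this means that $\Psi(\chi)\in\mathcal H_\omega$.

Let $\Omega_t=(1-t)\Psi(\alpha)+t\Omega$. Let $\mathcal T$ be the set of $t\in[0,1]$ for which \eqref{weak}, with $\Omega_t$ in place of $\Omega$, has a smooth solution. Then $0\in\mathcal T$.

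\medskip
\noindent{\it Openness.} Let $\mathcal V=0$ in (I), and let $\mathcal V$ be the space of $\alpha$-harmonic real $(1,1)$-forms in (II) and (III). Given a solution $\chi$, put $\chi'=\chi+\eta+\ddbar\psi$ with $(\psi,\eta)\in(C^{4,\delta}/\mathbb R)\times\mathcal V$ small. Consider the map
$$(\psi,\eta)\mapsto\left(\ddbar\Psi(\chi'),\ \int_M\Psi(\chi')\wedge(\,\cdot\,)\right).$$
Its first component is a $C^\delta$ top form of integral zero, and its second lies in $\mathcal V^*$. The leading term of the linearization is $-\frac{a\lambda}{n}w(\Delta^2\psi)\chi^n$, so the linearization is Fredholm of index zero. If $(\psi,\eta)$ is in its kernel, then $\beta=\eta+\ddbar\psi$ satisfies $\int_M\beta\wedge D\Psi_\chi(\beta)=0$, and so $\beta=0$. The inverse function theorem gives solutions for nearby $t$. They are smooth by the bootstrap in Section \ref{higher}.

\medskip
\noindent{\it Closedness.} A solution at time $t$ satisfies \eqref{pde} with $f$ replaced by $n\lambda^{-1}\ddbar\Omega_t/\mu$. We check that $C^{-1}\leq\lambda\leq C$ and that \eqref{hyp} holds, uniformly in $t$.

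In (I) the class is fixed. Write $\chi=\alpha+\ddbar\varphi$ with $\sup_M\varphi=0$. Since $\varphi$ is bounded in $L^1$,
$$\int_M\Psi(\chi)\wedge\alpha=1-\int_M\varphi\,\ddbar\Omega_t\leq C.$$
In (II) and (III) the forms $\Omega_t$ are uniformly positive. Taking $\beta=\chi$ and $\beta=\alpha$ in \eqref{weak} gives
$$\int_M\Omega_t\wedge\chi=1,\qquad\int_M\Psi(\chi)\wedge\alpha=\int_M\Omega_t\wedge\alpha.$$
So in all three settings $\int_M\chi\wedge\alpha^{n-1}$, $V$ and $\int_M\Psi(\chi)\wedge\alpha$ are bounded above.

In case (A) we have $\Psi(\chi)\wedge\alpha\geq C^{-1}e^{-F/n}\mu$. Thus $\int_Me^{-F/n}\mu\leq C$, and \eqref{hyp} follows. In case (B) we have $\Psi(\chi)^2=\lambda^2\mu$, so $\Psi(\chi)\wedge\alpha\geq C^{-1}\lambda\mu$ and $\lambda\leq C$. Also $\lambda^{-1}\leq V^{1/2}\leq C$. Finally,
$$C^{-1}\leq\int_Me^{F/2}\mu\leq e^{-A/2}+V^{1/2}\mu(\{F\geq-A\})^{1/2},$$
which gives \eqref{hyp} for a large uniform $A$.

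Theorem \ref{0th} now gives $|F|\leq C$. In (I), Theorem \ref{2nd} and Section \ref{higher} show that $\mathcal T$ is closed.

In (II) and (III) we must also keep $[\chi]$ away from the boundary of the K\"ahler cone. Let $\chi_j$ be solutions at times $t_j\to t$. After passing to a subsequence, $[\chi_j]$ converges to a nef class $\xi$, and $\xi^2>0$ because $|F|\leq C$. We have $\Psi(\chi_j)\leq C\chi_j$ and $\Psi(\chi_j)\in\mathcal H_{\Omega_{t_j}}$. So for any irreducible curve $Y\subset M$, Stokes' theorem gives
$$\int_Y\chi_j\geq C^{-1}\int_Y\Psi(\chi_j)=C^{-1}\int_Y\Omega_{t_j}.$$
Hence $\xi\cdot Y>0$. On a compact K\"ahler surface, a nef class with positive square and positive degree on every curve is K\"ahler, by Buchdahl \cite{Bu} and Lamari \cite{La}. So $\xi$ contains a K\"ahler metric $\alpha_\infty$. Adding small harmonic forms, we obtain K\"ahler metrics $\alpha_j\in[\chi_j]$ for large $j$, converging smoothly to $\alpha_\infty$. We apply Theorem \ref{2nd} and Section \ref{higher} with background $\alpha_j$. A subsequence of $\chi_j$ then converges smoothly to a solution at time $t$.

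Thus $\mathcal T=[0,1]$ in all three settings.

\subsection{Uniqueness and maximality}
Let $\chi_0,\chi_1\in[\alpha]$ solve \eqref{abreueq}, and put $\beta=\chi_1-\chi_0$. Then
$$0=\int_M\beta\wedge(\Psi(\chi_1)-\Psi(\chi_0))=\int_0^1\int_M\beta\wedge D\Psi_{\chi_0+s\beta}(\beta)\,ds.$$
By \eqref{monA} we get $\beta=0$. This completes the proof of Theorem \ref{abreu}.

For Theorem \ref{main}, setting (III) provides the solution $\ti\omega=\Psi(\chi)$ with $e^b=\lambda^2$. Now let $(\ti\omega,b)$ be any solution, with $\ti\omega$ conformal to a K\"ahler metric $\ti\chi$. For $\omega'\in\mathcal H_\omega$ and any K\"ahler metric $\chi$, Stokes' theorem and the arithmetic-geometric mean inequality give
\begin{equation}\label{dual}
\int_M\omega\wedge\chi=\int_M\omega'\wedge\chi\geq\left(\min_M\frac{\omega'^2}{\mu}\right)^{1/2}\int_M\left(\frac{\chi^2}{\mu}\right)^{1/2}\mu.
\end{equation}
Equality holds exactly when $\omega'$ is conformal to $\chi$ and $\omega'^2/\mu$ is constant. In particular it holds for $(\ti\omega,\ti\chi)$. Taking $\omega'=\ti\omega$ in \eqref{dual} proves \eqref{value}. Taking $\chi=\ti\chi$ shows that $\min_M(\omega'^2/\mu)\leq e^b$, with equality only for $\omega'=\ti\omega$. This also gives uniqueness, and Theorem \ref{main} is proved.

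For Theorem \ref{dich}(i), let $\chi$ be the solution in setting (II), and put $\omega_*=e^{-F}\chi\in\mathcal H_\omega$. For $\omega'\in\mathcal H_\omega$ we have $(\tr{\omega_*}{\omega'})\mu=2\omega'\wedge\chi$, whose integral does not depend on $\omega'$. Thus
\begin{equation}\label{crit}
\int_M(\tr{\omega_*}{\omega'})\,\mu=n\quad\textrm{for all }\omega'\in\mathcal H_\omega.
\end{equation}
Apply $\log x\leq x-1$ to the eigenvalues of $\omega'$ with respect to $\omega_*$. We obtain
\begin{equation}\label{max}
E(\omega')\leq E(\omega_*),\quad\textrm{with equality only if }\omega'=\omega_*.
\end{equation}
This proves Theorem \ref{dich}(i).

\subsection{Degeneration in higher dimensions}
It remains to prove Theorem \ref{dich}(ii). Let $n\geq3$ and $p\in M$. Choose a K\"ahler metric $\alpha$ which equals $\ddbar\rho$, with $\rho=|z|^2$, in a coordinate ball centered at $p$. Such a metric is obtained from any K\"ahler metric by cutting off the higher order terms of a local potential in a small ball.

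Fix $s_0\ll0$. Choose a smooth convex increasing function $k$ on $\mathbb R$ such that $k(s)=e^s$ for $s\geq s_0$, and $k'$ is a positive constant near $-\infty$. Let $T$ be equal to $\ddbar k(\log\rho)$ in the ball and to $\alpha$ outside it. Then
$$\Theta=T\wedge\alpha^{n-2}$$
is a closed current with $L^1$ coefficients. Away from $p$ the form $T$ is smooth and semipositive, of rank at least $n-1\geq2$. So $\Theta$ is strictly positive there, and we may define a Hermitian metric $\omega_*$ on $M\setminus\{p\}$ by
$$(\tr{\omega_*}\eta)\,\mu=\eta\wedge\Theta\quad\textrm{for all $(1,1)$-forms }\eta.$$

Near $p$, the eigenvalues of $T$ are $0$ in the radial direction and a constant times $1/\rho$ in the other directions. Hence the eigenvalues of $\omega_*$ are a constant times $\mu/\alpha^n$, multiplied by $\rho/(n-1)$ in the radial direction and by $\rho/(n-2)$ in the others. That is, for a constant $c>0$,
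$$\omega_*=c\,\frac{\mu}{\alpha^n}\left(\rho\,\ddbar\rho-\frac{\sqrt{-1}}{n-1}\de\rho\wedge\db\rho\right).$$
So $\omega_*$ extends to a smooth form on $M$ which vanishes at $p$, and $E(\omega_*)$ is finite.

Let $\zeta$ be a cutoff function supported in the ball and equal to $1$ near $p$. For small $\ve>0$ the form $\omega=\omega_*+\ve\ddbar(\zeta\rho)$ is a Hermitian metric on $M$. Since $\Theta$ is closed, $\int_M\omega'\wedge\Theta=\int_M\omega_*\wedge\Theta=n$ for all $\omega'\in\mathcal H_\omega$. Thus \eqref{crit} holds, and therefore so does \eqref{max}. As $\omega_*\notin\mathcal H_\omega$, we have $E<E(\omega_*)$ on $\mathcal H_\omega$. On the other hand, $(1-s)\omega_*+s\omega\in\mathcal H_\omega$ for $0<s<1$, and
$$E((1-s)\omega_*+s\omega)\geq E(\omega_*)+n\log(1-s).$$
So the supremum of $E$ over $\mathcal H_\omega$ equals $E(\omega_*)$, and it is not attained. \qed

\end{document}
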